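# Generic Non-Existence of Smoothest Spectral Submanifolds in Viscoelastic Beams and Solids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spectral submanifold (SSM) is meant to be the smoothest invariant manifold tangent to a given spectral subspace. At a stable equilibrium in finite dimensions, it exists whenever the spectrum is non-resonant. We prove that in nonlinear viscoelasticity it typically does not exist. For a simply supported beam and for a periodic three-dimensional solid, with almost any Kelvin–Voigt damping constant and a generic analytic dissipation potential, there are invariant manifolds of every finite smoothness, but none of class $C^\infty$. The SSM Taylor series diverges, and the SSM parametrizations of Galerkin models blow up in $C^1$ on every fixed neighborhood under refinement. The proof uses a general rigidity theorem: under a Diophantine condition, a $C^\infty$ single-mode SSM is unique and analytic, even when the linearized flow is not invertible. We also give an explicit semilinear beam equation with no $C^\infty$ slow manifold.

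## 1. Introduction

Exact model reduction replaces a vibrating structure by the dynamics on a low-dimensional invariant manifold. For continua, this idea goes back to the formal expansions of Shaw and Pierre [17]. Since many invariant manifolds share the same tangent space, a selection principle is needed. Haller and Ponsioen [8] selected the smoothest one and called it a spectral submanifold. For non-resonant, stable, finite-dimensional systems, its existence and uniqueness follow from the work of Cabré, Fontich and de la Llave [6]. Taylor expansions of SSMs are now routinely computed for finite-element models, including viscoelastic beams [10, 16].

Kogelbauer and Haller [11] proved existence and uniqueness of SSMs for a beam PDE. They needed an invertible linearized flow, and so had to exclude Kelvin–Voigt damping, as well as bending-rate damping without rotary inertia. They proposed extending the theory to semiflows. They also pointed out that, for the usual damping models, it is not known whether discretized SSMs converge.

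Later work has produced slow manifolds of finite smoothness for the Navier–Stokes equations (Buza [4]) and for continuum vibrations with general structural damping (Buza and Haller [5]). These results do not single out a smoothest manifold. Without invertibility there are infinitely many non-resonance conditions, so small divisors appear. By analogy with normal form theory for evolution equations [14], one might expect a Diophantine condition to restore the smoothest manifold.

We show that it does not. For the two viscoelastic models below, the smoothest manifold is absent for almost every damping constant and a generic material (Theorem 4.4). The discretized SSMs then fail to converge in $C^1$ (Theorem 4.6). The cause is a cascade through overdamped modes, driven by state-dependent viscosity, and the dominant terms of this cascade contain no small divisors. A semilinear example shows that the smoothest manifold can also be absent within the class treated in [5].

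Several of our tools are borrowed. We obtain analyticity in time by Angenent's parameter trick [2], and use weighted resolvent estimates in the manner of Agmon and Nirenberg [1]. Deducing generic divergence from polynomial dependence on parameters is an idea of Ilyashenko and Pérez-Marco (see [15]). A different cascade through Fourier modes was used by Kostianko and Zelik [12] to rule out inertial manifolds.

## 2. The Mechanical Model

We consider displacements $u$ with strain $E=E(u)$ and a positive diagonal mass matrix $M$, governed by
$$M\ddot u+E'(u)^*S=0,\qquad S=\partial_EW(E)+\partial_{\dot E}\Phi(E,\dot E).\tag{2.1}$$
Here $W$ is the stored energy and $\Phi$ is the dissipation potential. We treat two structures.

**The beam** ($d=1$). A Timoshenko beam on $(0,\pi)$ has axial displacement $u_1$, twist $u_2$, deflection $w$ and cross-section rotation $\psi$. Its strains are
$$E=(u_1'+\tfrac12w'^2,\;u_2',\;w'-\psi,\;\psi'),$$
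and (2.1) reads
$$M_1\ddot u_1=S_1',\quad M_2\ddot u_2=S_2',\quad M_3\ddot w=(S_3+S_1w')',\quad M_4\ddot\psi=S_4'+S_3 .$$
The ends are simply supported: $u_1=u_2=w=\psi'=0$. We extend $u_1,u_2,w$ to odd $2\pi$-periodic functions and $\psi$ to an even one.

**The solid** ($d=3$). The displacement $u:\mathbb T^3\to\mathbb R^3$ has zero mean, $M=I$, and $E=\frac12(\nabla u+\nabla u^T+\nabla u^T\nabla u)$. Equation (2.1) reads
$$\ddot u=\operatorname{div}\big((I+\nabla u)S\big).$$

**Assumption 2.1.** The potentials are analytic near zero and have the form
$$W=\tfrac12\,\mathbb CE\cdot E+O(|E|^3),\qquad \Phi=\tfrac\beta2\,\mathbb C\dot E\cdot\dot E+\Phi_1,\qquad \Phi_1=O\big(|\dot E|^2(|E|+|\dot E|)\big),$$
where $\beta>0$ and the elasticity tensor $\mathbb C$ is symmetric and positive definite. For the beam, this tensor is diagonal and both potentials are invariant under $(E_4,\dot E_4)\mapsto-(E_4,\dot E_4)$.

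We write $\mathcal P$ for the real Banach space of all such $\Phi_1$ that are holomorphic and bounded on a fixed complex ball about zero.

**Remark 2.2** (Choice of damping). At the linear level this is stiffness-proportional Kelvin–Voigt damping. Every $\Phi_1\in\mathcal P$ gives a material that dissipates energy near rest, and the model of the solid is frame-indifferent. Some nonlinearity in the damping is unavoidable at finite strain, since frame indifference forces the viscous stress to depend on the deformation [3, 7].

## 3. Notation and Basic Definitions

Let $H^k$ be the periodic Sobolev space with the parities or the zero mean specified above. Put
$$\mathcal X=H^{d+1}\times H^{d+1},\qquad \mathcal Y=H^{d+1}\times H^{d-1}.$$
We complexify these spaces when needed. The letters $C,c$ denote positive constants that may change from line to line.

Let $\mathcal D=E'(0)$ be the linearized strain and let $A=M^{-1}\mathcal D^*\mathbb C\mathcal D$. The operator $A$ is self-adjoint and strictly positive for the mass inner product, and has $O(\mu^{3/2})$ eigenvalues below $\mu$. We norm $H^k$ by means of $A^{k/2}$. For $U=(u,\dot u)$, equation (2.1) becomes
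$$\dot U=LU+\mathcal N(U),\qquad L=\begin{pmatrix}0&1\\-A&-\beta A\end{pmatrix}.\tag{3.1}$$
The operator $L:\mathcal X\to\mathcal Y$ is bounded. Since $H^d$ is an algebra, $\mathcal N:\mathcal X\to\mathcal Y$ is analytic near zero, with $\mathcal N(U)=O(\|U\|^2)$. We write $R(s)=(s-L)^{-1}$, always with the operator norm from $\mathcal Y$ to $\mathcal X$.

Manifolds and their parametrizations are regarded as germs at zero. A germ is $C^\infty$ if, for every $r$, it is $C^r$ on some neighborhood of zero. The neighborhood may depend on $r$.

Following [9], a Borel subset of $\mathcal P$ is *shy* if some compactly supported probability measure vanishes on all its translates. This is the infinite-dimensional analogue of Lebesgue measure zero. We call a property *generic* if it holds outside a set that is both shy and meager.

## 4. Spectral Submanifolds

The spectrum of $L$ consists of $-1/\beta$ and the roots of
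$$s^2+\beta\mu s+\mu=0,\qquad \mu\in\operatorname{spec}A .\tag{4.1}$$
Each $\mu<4/\beta^2$ gives an underdamped pair $\lambda,\bar\lambda$, where
$$\lambda=-\tfrac12\beta\mu+\mathrm i\sqrt{\mu-\beta^2\mu^2/4}.$$
The other roots are real and unbounded below, so the linearized flow is not invertible.

Let $\mathcal E\cong\mathbb C^m$ be the real spectral subspace of a non-empty set of underdamped pairs, and let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_m)$ represent $L$ on it. For the beam, we require $\mathcal E$ to contain a flexural mode, that is, one with $w\neq0$. Retaining the lowest eigenvalues $\mu<2/\beta^2$ gives a slow subspace.

**Definition 4.1** (cf. [8, 11]). An *invariant manifold tangent to $\mathcal E$* is a $C^1$ submanifold of $\mathcal X$, with tangent space $\mathcal E$ at zero, each of whose points is the initial value of a solution of (3.1) that stays in it for a positive time. It is the *SSM* of $\mathcal E$ if it is smoother than all other such manifolds.

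A parametrization $K$ with reduced dynamics $\dot z=\Lambda z$ satisfies
$$DK(z)\Lambda z=LK(z)+\mathcal N(K(z)),\qquad K(0)=0.\tag{4.2}$$
Its Taylor series $\sum K_{pq}z^p\bar z^q$ is determined from the linear terms by
$$K_{pq}=R(p\cdot\lambda+q\cdot\bar\lambda)\,[\mathcal N(K)]_{pq},\qquad |p|+|q|\ge2,\tag{4.3}$$
where $[\,\cdot\,]_{pq}$ is the coefficient of $z^p\bar z^q$.

**Assumption 4.2.**

1. $R$ exists and is bounded on the imaginary axis.
2. $R(p\cdot\lambda+q\cdot\bar\lambda)$ exists whenever $|p|+|q|\ge2$.
3. There is $\nu\ge1$ such that $\|R(s)\|\le n^\nu$ on the line $\operatorname{Re}s=n\operatorname{Re}\lambda_j$, for every $j$ and all large integers $n$.

**Lemma 4.3.** For almost every $\beta>0$, Assumption 4.2 holds for every choice of $\mathcal E$.

*Proof.* See Appendix I. ∎

Our main result is the following.

**Theorem 4.4.** Consider the beam or the solid under Assumptions 2.1 and 4.2, with any fixed stored energy $W$.

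1. For every $\Phi_1\in\mathcal P$ and every finite $r$, there is a $C^r$ invariant manifold tangent to $\mathcal E$.
2. For generic $\Phi_1\in\mathcal P$, the series defined by (4.3) has radius of convergence zero, and there is no $C^\infty$ invariant manifold tangent to $\mathcal E$.

Consequently, for a generic material, $\mathcal E$ has no SSM.

*Proof.* See Appendix I for (1) and Appendix II for (2). ∎

Divergence of a Taylor series does not by itself exclude a $C^\infty$ function. The next theorem closes this gap. It holds for general equations of the form (3.1), with no restriction on dimension or geometry.

**Theorem 4.5.** Let $\mathcal X\subset\mathcal Y$ be continuously embedded real Hilbert spaces. Let $L:\mathcal X\to\mathcal Y$ be bounded, and let $\mathcal N:\mathcal X\to\mathcal Y$ be analytic near zero with $\mathcal N(U)=O(\|U\|^2)$. Suppose that Assumption 4.2 holds with $m=1$ and $\lambda=-a+\mathrm i\omega$, where $a>0$ and $\omega\in\mathbb R$.

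Then every $C^\infty$ solution of (4.2) is analytic near zero, and is therefore determined by $DK(0)$. If, in addition, $K$ solves (4.2) on $|z|\le\rho$ with $\|DK\|\le B$, then
$$\|K_{pq}\|\le C^{p+q}.\tag{4.4}$$
Here $C$ depends only on $B,\rho,\lambda$, on bounds for the embedding, $L$ and $\mathcal N$, and on the bound in Assumption 4.2(1).

*Proof.* See Appendix I. ∎

Now let $\Pi_Q$ project onto the modes with $\mu\le Q$. For large $Q$, the Galerkin model $\dot U=LU+\Pi_Q\mathcal N(U)$ has an analytic SSM [6, 8]. Let $K^Q$ be its parametrization with reduced dynamics $\dot z=\Lambda z$ and linear part independent of $Q$.

**Theorem 4.6.** For the generic materials of Theorem 4.4 and every $\rho>0$,
$$\sup_{|z|\le\rho}\|DK^Q(z)\|\to\infty\qquad\text{as }Q\to\infty .$$
The supremum is taken to be infinite if $K^Q$ does not extend to $|z|\le\rho$.

*Proof.* See Appendix II. ∎

**Remark 4.7.** The mechanism is as follows. A state-dependent viscosity multiplies a fast mode with decay rate $\beta\mu$ by roughly $\beta\mu/(\beta\mu-an)$ at order $n$ of the expansion. This factor is large over a whole range of orders. If the excitation is passed through $J$ suitably spaced fast modes, the typical factor is comparable to $J$, and $J$ is arbitrary. Using two fields whose viscosities change with opposite signs prevents the contributions from cancelling.

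### 4.1. An explicit semilinear example

Let $a>0$ be irrational and not a Liouville number. Consider the parabolic system
$$u_t=u_{xx}-au+v_x,\qquad v_t=v_{xx}-av-\big((1+2\cos x)u^2\big)_x\tag{4.5}$$
for $2\pi$-periodic functions, with $u$ even and $v$ odd. We take $\mathcal X=H^1\times H^1$ and $\mathcal Y=H^{-1}\times H^{-1}$. The slowest eigenvalue $-a$ is simple, with eigenvector $(1,0)$.

**Proposition 4.8.** System (4.5) has no $C^\infty$ invariant curve tangent to $(1,0)$.

*Proof.* With $\Delta_\xi=s+a+\xi^2$, we have
$$\|R(s)\|\le C\sup_{\xi\in\mathbb Z}\,(1+\xi^2)\big(|\Delta_\xi|^{-1}+|\xi||\Delta_\xi|^{-2}\big).$$
Hence Assumption 4.2 holds for $\lambda=-a$. On a $C^\infty$ invariant curve the flow can be smoothly linearized, which gives a parametrization $\tilde K(y)$ with $\dot y=-ay$. Theorem 4.5, applied to $K(z)=\tilde K(\operatorname{Re}z)$, shows that $\tilde K$ is analytic. We prove that its series diverges.

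Write $u=\sum c_{k,\xi}\,y^ke^{\mathrm i\xi x}$, where $c_{1,0}=1$ is the only term with $k=1$. Then
$$c_{k,\xi}=g(k,\xi)\sum_{\substack{k_1+k_2=k\\|\xi_1+\xi_2-\xi|\le1}}c_{k_1,\xi_1}c_{k_2,\xi_2},\qquad g(k,\xi)=\frac{\xi^2}{(\xi^2-(k-1)a)^2}.\tag{4.6}$$
All coefficients are non-negative, so
$$c_{k+1,\xi'}\ge g(k+1,\xi')\,c_{k,\xi}\qquad\text{for }|\xi'-\xi|\le1.\tag{4.7}$$
In particular, $c_{k,\xi}>0$ for $1\le|\xi|<k$. Put $k(\xi)=1+\lfloor\xi^2/a\rfloor$ and $d_\xi=k(\xi+1)-k(\xi)=2\xi/a+O(1)$, and define
$$\ell=\liminf_{k\to\infty}\frac{\log c_{k,1}}k,\qquad \ell'=\liminf_{\xi\to\infty}\frac{\log c_{k(\xi),\xi}}{k(\xi)}.$$
For large $\xi$ we have $g(k(\xi),\xi)\ge1$, and $g(k(\xi)+j,\xi)\ge(\xi/(ja))^2$ for $j\ge1$. Applying (4.7) $d_\xi$ times gives $c_{k(\xi+1),\xi+1}\ge9^{-d_\xi}c_{k(\xi),\xi}$. Thus $\ell'>-\infty$.

Given $k$, choose the largest $\xi$ with $k(\xi)+\xi\le k$. We can pass from $(k(\xi),\xi)$ to $(k,1)$ in $O(\sqrt k)$ steps (4.7), each with factor at least $ck^{-2}$. Thus $\ell\ge\ell'$.

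Suppose that $\ell<\infty$. Choose $0<\varepsilon<1/a$ with $-2\log(\varepsilon a)\ge\ell+1$, and let $h=\lfloor\varepsilon\xi\rfloor$. Take $h$ steps (4.7) at fixed $\xi$, and then use one term of (4.6). This gives
$$c_{k(\xi+1),\xi+1}\ge(\varepsilon a)^{-2h}\,c_{d_\xi-h,1}\,c_{k(\xi),\xi}\ge e^{\ell d_\xi+h-o(\xi)}\,c_{k(\xi),\xi}.$$
Hence $\ell'\ge\ell+\varepsilon a/2$, a contradiction. Therefore $c_{k,1}^{1/k}\to\infty$. ∎

Eliminating $v$ turns (4.5) into a beam with sliding ends and critical structural damping:
$$u_{tt}+2(a-\partial_x^2)u_t+(a-\partial_x^2)^2u=-\big((1+2\cos x)u^2\big)_{xx}.$$
This equation belongs to the class studied in [5]. Its slow subspace in $H^2\times L^2$ consists of the constant pairs $(u,u_t)$. A $C^\infty$ invariant manifold tangent to it would meet the invariant hyperplane $\int(u_t+au)\,dx=0$ transversally, in a curve excluded by Proposition 4.8. So this beam has no $C^\infty$ slow manifold either.

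### 4.2. Conclusion

The invertibility hypothesis of [11] cannot be replaced by a Diophantine condition. For generic viscoelastic beams and solids, smoothness does not select a reduced model, although it does so in every Galerkin approximation.

Truncated expansions remain useful. For a single mode, estimate (5.4) below shows that the Taylor polynomial of degree $n$ satisfies (4.2) up to an error $O(e^{-n})$ on a disc of radius $cn^{-\nu}$. What fails is convergence on a fixed disc as the degree or the number of modes grows.

Theorem 4.4 concerns generic laws. It does not decide the question for a prescribed law, for the subclass of isotropic solids, or for linear damping combined with a purely elastic nonlinearity.

## 5. Appendix I: Non-Resonance, Finite Smoothness and Analyticity

Throughout, $\chi$ is a smooth cutoff with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$. We write $K^{(n)}$ for the Taylor polynomial of degree $n$ given by (4.3), and $D_n$ for the terms of degree greater than $n$ in $\mathcal N(K^{(n)})$. Thus $D_n$ is the defect of $K^{(n)}$ in (4.2).

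### 5.1. Proof of Lemma 4.3

On the eigenspace of $A$ with eigenvalue $\mu$,
$$R(s)=\frac1{(1+\beta s)(\mu-\Psi(s))}\begin{pmatrix}s+\beta\mu&1\\-\mu&s\end{pmatrix},\qquad \Psi(s)=-\frac s\beta+\frac1{\beta^2}-\frac1{\beta^2(1+\beta s)}.\tag{5.1}$$
In the norm from $\mathcal Y$ to $\mathcal X$, the second column is weighted by $\mu$. For large $|s|$, therefore,
$$\|R(s)\|\le C\sup_\mu\frac{\mu}{|\mu-\Psi(s)|}\le\frac{C|\Psi(s)|}{|\operatorname{Im}\Psi(s)|}\le\frac{C|s|}{|\operatorname{Im}s|}.\tag{5.2}$$
Since the spectrum lies in the open left half-plane, condition (1) follows.

For (2), fix $p,q$ and discard the modes with $p_j+q_j=0$. The function $s(\beta)=p\cdot\lambda+q\cdot\bar\lambda$ is analytic on $0\le\beta<2/\sqrt{\max\mu_j}$, and $1+\beta s(\beta)\not\equiv0$. Suppose that $s(\beta)$ solves (4.1) identically for some $\mu$. Then, for small $\beta$,
$$s(\beta)=-\tfrac12\beta\mu\pm\mathrm i\sqrt{\mu-\beta^2\mu^2/4}.$$
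Comparing real parts gives $\mu=\sum(p_j+q_j)\mu_j>\max\mu_j$. The right-hand side then has a branch point at $\beta=2/\sqrt\mu$, where $s(\beta)$ is analytic. This is impossible, so (2) fails for at most countably many $\beta$.

For (3), let $a=\beta\mu_j/2$ and restrict $\beta$ to a compact subinterval of $(0,\infty)$. For large $n$, the function
$$\Psi(-na)=\frac{n\mu_j}2+\frac1{\beta^2-2/(n\mu_j)}$$
has $\beta$-derivative bounded away from zero. It therefore lies within $n^{-3}$ of $\operatorname{spec}A$ only on a set of $\beta$ of measure $O(n^{-3/2})$. By the Borel–Cantelli lemma, almost every $\beta$ avoids these sets for all large $n$.

For such $\beta$ and $\operatorname{Re}s=-na$, use the first bound in (5.2) when $|\operatorname{Im}s|\le n^{-4}$, and the last bound otherwise. Both give $\|R(s)\|\le Cn^5$. ∎

### 5.2. Proof of Theorem 4.4(1)

We correct a Taylor polynomial by a fixed-point argument, as in [6]. Use the coordinates $z=e^{\Lambda t}\vartheta$, with $(t,\vartheta)\in\mathbb R\times S^{2m-1}$. In these coordinates (4.2) reads $\partial_tK=LK+\mathcal N(K)$.

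Let $a_+=\max|\operatorname{Re}\lambda_j|$. Choose $\sigma>ra_+$ such that $R$ is bounded on $\operatorname{Re}s=-\sigma$, and an integer $k>m+r$. By Plancherel's theorem, $\partial_t-L$ has a bounded inverse from $e^{-\sigma t}H^k(\mathbb R\times S^{2m-1};\mathcal Y)$ to the corresponding $\mathcal X$-valued space.

Choose $n$ with $n\min|\operatorname{Re}\lambda_j|>\sigma$, and consider
$$V=(\partial_t-L)^{-1}\Big[\chi(t-T)\big(\mathcal N(K^{(n)}+V)-\mathcal N(K^{(n)})+D_n\big)\Big].$$
For $V$ in the weighted unit ball, $K^{(n)}$ and $V$ tend to zero in the unweighted algebra $H^k(t>T)$ as $T\to\infty$. The weighted norm of $\chi(t-T)D_n$ also tends to zero. For large $T$, the right-hand side is therefore a contraction of this ball.

Its fixed point gives a solution $K=K^{(n)}+V$ for $t>T+1$. Each $z$-derivative costs at most a factor $Ce^{a_+t}$. By the Sobolev embedding, the derivatives of $V$ up to order $r$ are $O(e^{(ra_+-\sigma)t})$. Hence $V$ extends to a $C^r$ function with zero $r$-jet at $z=0$, and $K$ parametrizes the required manifold. ∎

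### 5.3. Proof of Theorem 4.5

Put $U_\varphi(t)=K(\rho e^{\lambda t+\mathrm i\varphi})$. After decreasing $\rho$, these solutions are uniformly small in $H^1(0,\infty;\mathcal X)$.

**Step 1: extension to complex time.** The function $V=\chi U_\varphi$ solves $\dot V=LV+\mathcal N(V)+f$ on $\mathbb R$, where $f$ is supported in $[0,1]$ and small in $H^1(\mathbb R;\mathcal Y)$. Choose a smooth function $\alpha$ with $\alpha=0$ for $t\le1$ and $\alpha=t-2$ for $t\ge3$. For small complex $\zeta$, consider
$$V_\zeta=(\partial_t-L)^{-1}\big[\zeta\alpha'LV_\zeta+(1+\zeta\alpha')\mathcal N(V_\zeta)+f\big].$$
By Assumption 4.2(1), the right-hand side is a contraction on a small ball in $H^1(\mathbb R;\mathcal X)$. The fixed point depends holomorphically on $\zeta$. For real $\zeta$, uniqueness gives $V_\zeta(t)=V(t+\zeta\alpha(t))$.

Thus $U_\varphi$ extends holomorphically to a disc of radius $c(t-2)$ about each $t\ge3$. These discs cover a sector $\mathcal S=\{|\arg(t-3)|<c\}$, on which $\|U_\varphi\|\le C$. The sector and the bound depend only on the quantities listed in the theorem.

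**Step 2: an exponentially small remainder.** In Steps 2 and 3 the constants may also depend on Assumption 4.2(2) and (3). Let $Y_j=\sum_{p+q\le j}\|K_{pq}\|\varepsilon^{p+q}$. By (4.3),
$$Y_j\le C\varepsilon+Cn^\nu Y_{j-1}^2\qquad(j\le n),$$
as long as $Y_{j-1}$ is small. For $\varepsilon=\varepsilon_n:=cn^{-\nu}$ with $c$ small, induction gives
$$\sum_{p+q\le n}\|K_{pq}\|\varepsilon_n^{p+q}\le C\varepsilon_n.\tag{5.3}$$
Consequently,
$$\|D_n(z)\|_{\mathcal Y}\le C\varepsilon_n^2\,(|z|/\varepsilon_n)^{n+1}\qquad(|z|\le\varepsilon_n).\tag{5.4}$$
These two estimates use only the formal series.

Take $n$ large and $|z|=\varepsilon_n$, and put $w(t)=(K-K^{(n)})(e^{\lambda t}z)$. Then $\|w\|\le C\varepsilon_n$, $\|\dot w\|\le C$, and
$$\|\dot w-Lw\|_{\mathcal Y}\le C\varepsilon_n\|w\|+C\varepsilon_n^2e^{-(n+1)at}.$$
Because $K$ is $C^\infty$, Taylor's theorem shows that $e^{nat}\chi w\in H^1(\mathbb R;\mathcal X)$. Plancherel's theorem on the line $\operatorname{Re}s=-na$ now gives
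$$\|e^{nat}\chi w\|_{L^2}\le Cn^\nu\varepsilon_n\big(\|e^{nat}\chi w\|_{L^2}+e^{na}\big).$$
For $c$ small, the first term on the right can be absorbed. Hence $\|w\|_{L^2(2,\infty)}\le Ce^{-na}$. Since $\dot w$ is bounded, it follows that
$$\|K(z)-K^{(n)}(z)\|\le Ce^{-na/2}\qquad(|z|\le e^{-2a}\varepsilon_n).\tag{5.5}$$

**Step 3: periodicity in imaginary time.** For $j\ge0$, define
$$h_j(t)=\frac1{2\pi}\int_0^{2\pi}U_\varphi(t)e^{-\mathrm ij\varphi}d\varphi,\qquad h_j^{(n)}(t)=e^{j\lambda t}\sum_{j+2q\le n}K_{j+q,q}\,\rho^{j+2q}e^{-2aqt}.$$
For large real $T$, take $n=\lfloor ce^{aT/\nu}\rfloor$ with $c$ small. By Step 1 and (5.3), $h_j-h_j^{(n)}$ is uniformly bounded on the disc $|t-T|\le2\pi/a$. By (5.5), it is $O(e^{-na/2})$ on the real diameter. The two-constants theorem on the upper half-disc shows that it is $O(e^{-cn})$ at $T+\mathrm i\pi/a$.

The function $e^{-j\lambda t}h_j^{(n)}$ has period $\mathrm i\pi/a$. Therefore
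$$\big\|h_j(T+\mathrm i\pi/a)-e^{\mathrm i\pi j\lambda/a}h_j(T)\big\|\le C_j\exp(-ce^{aT/\nu}).$$
The function inside the norm is bounded and holomorphic in a sector about the positive real axis. By the Phragmén–Lindelöf principle, doubly exponential decay along the axis forces it to vanish identically.

**Step 4: convergence.** Choose $T_0$ so that $\mathcal S$ contains the half-strip $\operatorname{Re}t\ge T_0$, $|\operatorname{Im}t|\le\pi/a$. By Step 3, $e^{-j\lambda t}h_j(t)=F_j(e^{-2at})$, where $F_j$ is holomorphic on $0<|\zeta|\le e^{-2aT_0}$. Step 1 gives
$$\|F_j(\zeta)\|\le C^{j+1}|\zeta|^{-j/2}.$$
So $F_j$ has at most a pole at zero. Along the positive axis it has the asymptotic expansion $\sum_qK_{j+q,q}\rho^{j+2q}\zeta^q$, which must therefore be its Laurent series.

Cauchy's estimate gives (4.4) for $p\ge q$, with constants from Step 1 only. The case $p<q$ follows by conjugation. Finally, $K$ and its convergent Taylor series have the same Fourier coefficients on every small circle, so they coincide near zero. ∎

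## 6. Appendix II: Generic Divergence and Non-Existence of Spectral Submanifolds

We fix one retained mode $\phi$, with $\lambda=-a+\mathrm i\omega$, and study the one-mode series (4.3) with $K_{10}=(\phi,\lambda\phi)$ and $K_{01}=\overline{K_{10}}$. This is the restriction of the full series to a complex line.

### 6.1. The driving mode and two fast fields

Consider the linear motion $u=z\phi+\bar z\bar\phi$, $\dot z=\lambda z$, with strain $\mathcal Du$. We define a phase $\theta$, real linear functions $\gamma_0,\gamma_1,\gamma_2$ of the strain, and a complex-valued linear function $Z(E,\dot E)$.

*The solid.* Take $\phi=-\mathrm ie_0e^{\mathrm i\theta}$, where $\theta=k_0\cdot x$ and $e_0,e_1,e_2$ are orthonormal eigenvectors of the symbol of $A$ at $k_0\in\mathbb Z^3\setminus\{0\}$. Let $b_1,b_2$ be the eigenvalues belonging to $e_1,e_2$. The three tensors $\operatorname{sym}(e_j\otimes k_0)$ are linearly independent, and we choose the $\gamma_j$ dual to them. Put
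$$Z=\frac{\gamma_0(\dot E-\bar\lambda E)}{\lambda-\bar\lambda}.$$

*The beam.* Take a real flexural mode, with $\theta=k_0x$, $k_0\ge1$, and strain $(0,0,\alpha_3\cos\theta,\alpha_4\sin\theta)$. Both amplitudes are non-zero. Indeed, $\alpha_3=0$ would give $w=0$ by the third equation of motion, and $\alpha_4=0$ would give $\psi=0$ and then $\alpha_3=0$ by the fourth. Put $\gamma_0=E_3/\alpha_3$, and $\gamma_j=E_j$, $b_j=k_0^2\mathbb C_{jj}/M_j$ for $j=1,2$. Finally, put
$$Z=\frac1{\lambda-\bar\lambda}\Big(\frac{\dot E_3-\bar\lambda E_3}{\alpha_3}+\mathrm i\,\frac{\dot E_4-\bar\lambda E_4}{\alpha_4}\Big).$$

Write $v_j=\gamma_j(\dot E)$. In both models, the linear motion has
$$Z=ze^{\mathrm i\theta},\qquad v_1=v_2=0.$$
It has $v_0=2\operatorname{Re}(\lambda ze^{\mathrm i\theta})$ for the solid and $v_0=2\operatorname{Re}(\lambda z)\cos\theta$ for the beam.

Now add a stress $\sigma_1\nabla\gamma_1+\sigma_2\nabla\gamma_2$ to the linearized equation, where $\sigma_j=\sigma_j(\theta,t)$. It drives two decoupled fields. After multiplying $\gamma_1,\gamma_2$ by positive constants, their equations are
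$$\ddot\gamma_j=b_j(1+\beta\partial_t)\partial_\theta^2\gamma_j+\beta b_j\partial_\theta^2\sigma_j .$$
For a harmonic $e^{st+\mathrm i\xi\theta}$, this gives
$$v_j=-G(s,b_j\xi^2)\,\sigma_j,\qquad \frac1{G(s,\mu)}=1+\frac s{\beta\mu}+\frac1{\beta s},\qquad G(s,0)=0.\tag{6.1}$$
By (5.1) and Assumption 4.2(3), $|G|\le Cn^\nu$ on $\operatorname{Re}s=-na$ for large $n$.

To an arbitrary $\Phi_1\in\mathcal P$ we add the entire function
$$\Phi_\tau=\frac{\tau_0}2|Z|^2(v_1^2-v_2^2)+\sum_{l\ge2}\frac2{l!}\Big(\operatorname{Re}(\tau_lZ^l)\,v_1v_2+\operatorname{Re}(\tau_l'Z^{l-1})\,v_0v_1\Big).\tag{6.2}$$
Here $\tau_0$, and the real and imaginary parts of all $\tau_l,\tau_l'$, are independent and uniformly distributed on $[-1,1]$. We write $\tau_{-l}=\bar\tau_l$.

For the beam, we average (6.2) over the reflection $(E_4,\dot E_4)\mapsto-(E_4,\dot E_4)$. On the linear motion, this replaces $Z^l$ by $z^l\cos l\theta$ and leaves $|Z|^2$ unchanged. In both models, the law of $\Phi_\tau$ is a compactly supported probability measure on $\mathcal P$.

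### 6.2. The optimal cascade

For $0\le t'\le t''\le1$ and $y\in(0,\infty]$, let
$$I(t',t'',y)=-\int_{t'}^{t''}\log|1-t/y|\,dt .$$

**Lemma 6.1.** Let $J\ge2$. Over all $0=t_0\le t_1\le\dots\le t_J=1$ and $y_1,\dots,y_J\in(0,\infty]$, the sum $\sum_iI(t_{i-1},t_i,y_i)$ has a unique maximizer. It satisfies $t_{i-1}<y_i<t_i$ and
$$t_i/y_i-1=1-t_i/y_{i+1}\qquad(1\le i<J).\tag{6.3}$$
The maximum $I_J$ is at least $\log J-1$.

*Proof.* Let $t'<t''$. The function $y\mapsto I(t',t'',y)$ increases for $y\le t'$ and decreases for $y\ge t''$. Between these values its derivative is
$$\frac{t''-t'}y+\log\frac{t''-y}{y-t'},\tag{6.4}$$
which decreases strictly from $+\infty$ to $-\infty$. So there is a unique optimal $y$, and it lies in $(t',t'')$.

The optimal value is continuous in $(t',t'')$ and tends to zero with $t''-t'$. Hence a maximizing partition exists. Splitting an interval strictly increases the sum, because its two parts have different optimal $y$. No interval of a maximizer is therefore empty, and variation of $t_i$ gives (6.3).

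Expression (6.4) is strictly increasing in $t''$. Its vanishing thus determines $t_i$ from $t_{i-1}$ and $y_i$, while (6.3) determines $y_{i+1}$ from $y_i$ and $t_i$. Both relations are invariant under scaling. A maximizer is consequently determined up to a scale factor, which is fixed by $t_J=1$.

For the lower bound, take equal intervals with midpoints $y_i$. The integrand is then at least $\log(Jt)$, whose integral is $\log J-1$. ∎

### 6.3. A large Taylor coefficient

Fix $J$, and let $(t_i,y_i)$ be the maximizer. Write $(i)=1$ for odd $i$ and $(i)=2$ for even $i$. For large even $N$, define the even integers
$$\xi_i=(-1)^{i+1}\,2\Big\lfloor\tfrac12\sqrt{aNy_i/(\beta b_{(i)})}\Big\rfloor,\qquad l_1=\xi_1,\qquad l_i=\xi_i-\xi_{i-1}\quad(i\ge2).$$
For $i\ge2$ we have $|l_i|=|\xi_i|+|\xi_{i-1}|$. Since $y_{i+1}>y_{i-1}$, these numbers increase with $i$, with gaps of order $\sqrt N$. Define $h$ by $2h+\sum_i|l_i|=N$.

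Let $p+q=N$ and $p-q=\xi_J$. Let $P_N(\tau)$ be the coefficient of $e^{\mathrm i\xi_J\theta}$ in the linearized strain rate $v_{(J)}$ of $K_{pq}$, computed for the potential $\Phi_1+\Phi_\tau$. It is a polynomial in $\tau$, and $|P_N|\le C\|K_{pq}\|$.

**Lemma 6.2.** For all large even $N$, the coefficient of
$$\tau_0^h\,\tau'_{l_1}\tau_{l_2}\cdots\tau_{l_J}\tag{6.5}$$
in $P_N$ has modulus at least $(J/3)^{N/2}$. It does not depend on $\Phi_1$ or on the other parameters.

*Proof.* Constants in this proof may depend on $J$.

**Step 1: reduction to a linear recursion.** Iterating (4.3) expresses $K_{pq}$ as a sum over trees with $N$ leaves. A vertex carrying a term of $\mathcal N$ of degree $k$ has weight $k-1\ge1$, and the weights add up to $N-1$.

Vertices carrying $\tau_0$, $\tau_l$ and $\tau'_l$ have weight at least $2$, $|l|$ and $l-1$, respectively. For the monomial (6.5), these lower bounds already add up to $N-1$. So no other vertex can occur, and only the lowest-degree part of each of these vertices contributes. We may therefore discard $\Phi_1$, the nonlinear elasticity and all geometric nonlinearities.

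If all $\tau'_l$ vanish, the remaining potential is quadratic in $(v_1,v_2)$, and the linear motion is an exact solution. To first order in $\tau'$, the correction solves (6.1) with
$$\sigma_1=\tau_0|z|^2v_1+gv_2+f,\qquad \sigma_2=-\tau_0|z|^2v_2+gv_1.\tag{6.6}$$
Here $g$ and $f$ are the coefficients of $v_1v_2$ and of $v_1$ in (6.2), evaluated on the linear motion.

**Step 2: paths.** A term $z^{p'}\bar z^{q'}e^{\mathrm i\xi\theta}$ has *order* $n=p'+q'$, *index* $j=p'-q'$ and *wavenumber* $\xi$. Its exponent in (6.1) is $s=-an+\mathrm i\omega j$. Iterating (6.1) and (6.6) gives a sum over paths with $J$ stages, where stage $i$ lies in the field $v_{(i)}$.

- The source $f$ opens the first stage at order $l_1$. The prescribed final index forces the initial index to be $l_1$. The initial wavenumber is $l_1$ for the solid, and $\pm l_1$ or $\pm(l_1-2)$ for the beam.
- The factors $\tau_{l_2},\dots,\tau_{l_J}$, in some order, open the later stages. The factor $\tau_l$ adds $|l|$ to the order and $l$ to the index. It adds $l$ to the wavenumber for the solid, and $\pm l$ for the beam.
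- Within a stage, each factor $\tau_0$ adds $2$ to the order and leaves the index and wavenumber unchanged.

Let $n_i$ be the last order in stage $i$, with $n_0=0$ and $n_J=N$. The remaining choices form the *type* of the path. The number of types is bounded, so there are $O(N^J)$ paths.

A path contributes a non-zero prefactor of modulus $e^{o(N)}$, which depends only on its type and contains $\prod1/|l_i|!$, multiplied by
$$\Omega=\prod_{i=1}^J\ \prod_{n\text{ in stage }i}(-1)^iG_i(n).\tag{6.7}$$
Here $G_i(n)$ is the value of $G$ at order $n$ in stage $i$.

Call a path *principal* if its wavenumbers are $\xi_1,\dots,\xi_J$. For a fixed type, the wavenumbers have the form $\xi_i'=x_i\sqrt N+O(1)$. Put $y_i'=\beta b_{(i)}x_i^2/a$.

We claim that $y'=y$ only for principal paths. If $y'=y$, the jump into stage $i$ has modulus at most $|l_i|+O(1)$. By induction, it is the smallest unused jump $\pm l_i$, and it reverses the sign of the wavenumber. The wavenumbers are therefore $\xi_i$ throughout or $\xi_i-2$ throughout, up to one overall sign. The condition $\xi_J'=\xi_J$ leaves only the principal case.

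**Step 3: exponential size.** All orders on a path lie in $[c\sqrt N,N]$, and all indices are $O(\sqrt N)$. If $y_i'>0$, then (6.1) gives
$$\frac1{G_i(n)}=1-\frac n{Ny_i'}+O(N^{-1/2}),\qquad c\le|G_i(n)|\le CN^\nu .$$
Orders within $N^{3/4}$ of $Ny_i'$ contribute $O(N^{3/4}\log N)$ to $\log|\Omega|$. The other orders give a Riemann sum, and the $O(\sqrt N)$ skipped orders change it by $o(N)$.

If $y_i'=0$, the wavenumber is bounded and $|G_i|\le1$ for large $N$. For an upper bound we may then replace $y_i'$ by $\infty$. Thus, uniformly over paths,
$$\log|\Omega|\le\frac N2\sum_{i=1}^JI\Big(\frac{n_{i-1}}N,\frac{n_i}N,y_i'\Big)+o(N),$$
with equality for principal paths.

Let $n_i^*$ be an even integer nearest to $Nt_i$. The principal path with $n_i=n_i^*$ has $|\Omega^*|=e^{NI_J/2+o(N)}$. Fix a small $\delta>0$. By the uniqueness in Lemma 6.1, the paths that are not principal, or that have some $|n_i-n_i^*|>2\delta N$, contribute in total $O(e^{-cN}|\Omega^*|)$.

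**Step 4: absence of cancellation.** The remaining paths are principal, with $n_i=n_i^*+2k_i$ and $|k_i|\le\delta N$. Increasing $k_i$ by one adds a factor to stage $i$ and removes one from stage $i+1$. By (6.7), it multiplies $\Omega$ by
$$r_i(k_i)=-\frac{G_i(n_i+2)}{G_{i+1}(n_i+|l_{i+1}|)},$$
which depends on no other $k_j$.

With $t=n_i/N$, this ratio tends to $(1-t/y_{i+1})/(t/y_i-1)$. The limit is positive on $(y_i,y_{i+1})$, has negative derivative there, and equals $1$ at $t_i$ by (6.3). By (6.1), each of the two reciprocals $1/G$ differs from its limit by $N^{-1/2}$ times an affine function of $t$ with bounded coefficients, plus $O(1/N)$. Therefore
$$\log r_i(k)=-\frac{\kappa_ik}N+\frac{\eta_i}{\sqrt N}+O\Big(\frac{k^2}{N^2}+\frac1N\Big),$$
where $\kappa_i>0$ is fixed and $\eta_i=\eta_i(N)\in\mathbb C$ is bounded.

The sum of $\Omega/\Omega^*$ over these paths is consequently
$$\prod_{i=1}^{J-1}\ \sum_{|k|\le\delta N}\exp\Big(-\frac{\kappa_ik^2}{2N}+\frac{\eta_ik}{\sqrt N}+O\Big(\frac{|k|^3}{N^2}+\frac{|k|}N\Big)\Big).$$
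For small $\delta$, the summands are bounded by $Ce^{-\kappa_ik^2/(4N)}$. By dominated convergence, the $i$-th sum equals
$$\sqrt{2\pi N/\kappa_i}\,\big(e^{\eta_i^2/(2\kappa_i)}+o(1)\big).$$
Since $\eta_i$ is bounded, this has modulus at least $c\sqrt N$.

The coefficient of (6.5) thus has modulus at least $e^{NI_J/2-o(N)}$. As $I_J\ge\log J-1>\log(J/3)$, the lemma follows. ∎

### 6.4. Proof of Theorems 4.4(2) and 4.6

We use an elementary estimate. Suppose that a polynomial $F$ of degree at most $k$ has a coefficient of modulus at least $1$, and that $x$ is uniformly distributed on $[-1,1]$. Then, for $0<\varepsilon<1$,
$$|F(x)|\ge e^{-C_0k/\varepsilon}\quad\text{with probability at least }1-\varepsilon,\tag{6.8}$$
where $C_0$ is an absolute constant. Indeed, write $F=F_0\prod(x-x_j)$. Then $|F_0|\prod\max(1,|x_j|)\ge2^{-k}$. The mean of $\sum_j\log^+\big(\max(1,|x_j|)/|x-x_j|\big)$ is at most $Ck$, and Markov's inequality gives (6.8).

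For $B\in\mathbb N$, let $\mathcal C_B\subset\mathcal P$ be the set of potentials whose one-mode series satisfies $\|K_{pq}\|\le B^{p+q}$ for all $p,q$. This set is closed, since each $K_{pq}$ depends continuously on the potential.

Fix $\Phi_1$, $B$ and $\varepsilon$. Freeze all parameters except the $2J+1$ real coordinates that occur in (6.5). By Lemma 6.2, some monomial of $P_N$ in these coordinates has a coefficient of modulus at least $(J/3)^{N/2}$. The weight count in the proof of that lemma shows that $P_N$ has degree at most $N/2$ in $\tau_0$, and at most $C_J\sqrt N$ in each of the other coordinates.

Apply (6.8) to one coordinate at a time, with $\varepsilon$ for $\tau_0$ and $\varepsilon/(2J)$ for each of the others. With probability at least $1-2\varepsilon$,
$$|P_N(\tau)|\ge(J/3)^{N/2}\,e^{-C_0N/(2\varepsilon)-o(N)}.$$
Choose $J>3B^2e^{C_0/\varepsilon}$, and then $N$ large. It follows that $\Phi_1+\Phi_\tau\in\mathcal C_B$ with probability at most $2\varepsilon$. Since $\varepsilon$ is arbitrary, this probability is zero.

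Hence $\mathcal C=\bigcup_B\mathcal C_B$ is shy. No $\mathcal C_B$ contains a ball, because finitely many translates of a ball cover the compact support of the measure. So $\mathcal C$ is also meager. For $\Phi_1\notin\mathcal C$, the one-mode series diverges, and hence so does the full series.

Let $\Phi_1\notin\mathcal C$, and suppose that there is a $C^\infty$ invariant manifold tangent to $\mathcal E$. Writing it as a graph over $\mathcal E$ gives a $C^\infty$ reduced vector field with linear part $\Lambda$, which is non-resonant by Assumption 4.2(2).

We now use Sternberg's theorem [18] (see [13] for uniqueness). It states that, for all sufficiently large $r$, a $C^r$ vector field at a non-resonant sink is linearized by a unique $C^r$ germ tangent to the identity. This yields a $C^\infty$ solution of (4.2). Its restriction to the complex line of $\phi$ is analytic by Theorem 4.5, which contradicts $\Phi_1\notin\mathcal C$. This proves Theorem 4.4(2).

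Finally, suppose that $\sup_{|z|\le\rho}\|DK^Q\|$ stays bounded along a sequence $Q\to\infty$. The Galerkin models satisfy the hypotheses of Theorem 4.5 with bounds independent of $Q$. On the line of $\phi$ we therefore have $\|K^Q_{pq}\|\le C^{p+q}$, with one constant $C$.

Since $\Pi_Q\to I$ strongly, induction in (4.3) gives $K^Q_{pq}\to K_{pq}$. Thus $\|K_{pq}\|\le C^{p+q}$, which again contradicts $\Phi_1\notin\mathcal C$. This proves Theorem 4.6. ∎
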